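\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Laplacians on distributions by integration by parts]{Laplacians on smooth distributions\\ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta_H$ be the Laplacian of a smooth distribution $H$ on a compact manifold. Kordyukov proved that $\Delta_H$ is essentially self-adjoint and that, if $H$ generates a singular foliation $\cF$, all Schwartz functions of $\Delta_H$ are smoothing along $\cF$. We give short proofs of both results. The first needs one commutator of differential operators. For the second, we replace the subelliptic estimates by an estimate of integer order, obtained from integration by parts and the Cauchy--Schwarz inequality, and apply it to finite sums of eigenfunctions of an elliptic approximation of $\Delta_H$.
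\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The aim of this paper is to simplify the proofs of the two main theorems of Kordyukov's paper \cite{K}. Let $M$ be a compact smooth manifold without boundary, $\mu$ a positive smooth density on $M$, and $H\subset TM$ a smooth subbundle with a smooth fiberwise inner product $g$. Write $d_Hu=du|_H$ for $u\in C^\infty(M)$. The Laplacian of $(H,g,\mu)$ is
\[
\Delta_H=d_H^*d_H,
\]
where the formal adjoint is taken with respect to $g$ and $\mu$. The first theorem requires no assumption on $H$.

\begin{theorem}[{\cite[Theorem 1.1]{K}}]\label{t:sa}
The operator $\Delta_H$, defined on $C^\infty(M)$, is essentially self-adjoint in $L^2(M,\mu)$.
\end{theorem}

In this generality, the theorem is deduced in \cite{K} from a result of Chernoff \cite{Chernoff}, which rests on the existence theory for symmetric hyperbolic systems. We prove it directly in a few lines, by testing against an elliptic operator. This method is classical: it underlies a criterion of Kato, see \cite[Theorem 0.1]{Okazawa}.

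We keep the notation $\Delta_H$ for the closure. Let $\cF$ be the smallest $C^\infty(M)$-module of vector fields that contains $C^\infty(M,H)$ and is closed under Lie brackets. It is called a singular foliation if it is locally finitely generated. In that case the calculus of Androulidakis and Skandalis \cite{AS} defines longitudinal Sobolev spaces $H^s(\cF)$, which are recalled in Section~\ref{s:sobolev}.

\begin{theorem}[{\cite[Theorem 1.2]{K}}]\label{t:smoothing}
Let $\cF$ be a singular foliation and let $\varphi\in\mathcal S(\mathbb R)$. Then, for all $s,t\in\mathbb R$, the operator $\varphi(\Delta_H)$ has a bounded extension $H^s(\cF)\to H^t(\cF)$.
\end{theorem}

The proof in \cite{K}, extended to distributions of nonconstant rank in \cite{AK1}, carries out Kohn's proof \cite{Kohn} of H\"ormander's theorem \cite{Hormander} inside the longitudinal calculus. It needs a commutator theorem for that calculus, the study of an ideal of subelliptic multipliers, and a further commutator argument that moves the subelliptic estimate to every Sobolev level. For regular $\cF$ there is also a parametrix of Rothschild--Stein type \cite{AK2}.

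Our proof uses none of these steps. We count only horizontal derivatives, so that a bracket of length $j$ has order $j$. Since $\cF$ is finitely generated, brackets of some length $r$ commute with everything up to terms of lower order. Starting from them and descending to brackets of length one, we bound $k$ horizontal derivatives of $u$ by $k-2$ horizontal derivatives of $\Delta_Hu$ and $u$, provided that $k\equiv1\pmod{r!}$. For these $k$ the only tools needed are integration by parts and the Cauchy--Schwarz inequality. The bound is uniform under elliptic regularization. On finite sums of eigenfunctions it becomes a Bernstein inequality, and Theorem~\ref{t:smoothing} follows. Pseudodifferential operators appear only because $H^s(\cF)$ is defined through them. They are confined to Lemma~\ref{l:compare}, which does not involve $\Delta_H$.

Several ingredients have a history. For bracket-generating vector fields, maximal estimates of all orders are due to Rothschild and Stein \cite{RS}; see \cite{AMY,Mohsen} for far more general results. Induction from the center of a nilpotent Lie algebra, with a divisibility condition on the order, is an idea from the proof of the Rockland conjecture by Helffer and Nourrigat \cite{HN}, where it is combined with representation theory. Estimating central derivatives first is also familiar from regularity theory on Carnot groups \cite{Capogna,Shores}. Elliptic regularization is taken from \cite{KN}, and the fact that $H$ and $\cF$ generate the same algebra of differential operators is noted in \cite{AK2}. What we believe to be new is the elementary argument of Section~\ref{s:estimates} and its use for Theorem~\ref{t:smoothing}.

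In Section~\ref{s:main} we state the maximal estimate and the Bernstein inequality and prove Theorems~\ref{t:sa} and~\ref{t:smoothing}. Section~\ref{s:prelim} collects simple facts on products of vector fields and on the spaces $H^s(\cF)$. The two inequalities are proved in Section~\ref{s:estimates}.

\section{Bernstein inequality and proofs of main results}\label{s:main}

Functions are complex-valued and vector fields are real. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2=L^2(M,\mu)$. We use the following textbook fact: a nonnegative, formally self-adjoint, elliptic differential operator of order two on $M$ is self-adjoint on the ordinary Sobolev space $H^2(M)$, has $C^\infty(M)$ as a core, and has an orthonormal basis of smooth eigenfunctions whose eigenvalues tend to infinity.

Cover $M$ by finitely many open sets carrying orthonormal frames of $H$, and choose real smooth functions $\psi_\alpha$ supported in them with $\sum\psi_\alpha^2=1$. Multiplying the frames by the $\psi_\alpha$, we get global sections $X_1,\dots,X_N$ of $H$ such that $Y=\sum_i g(Y,X_i)X_i$ for every section $Y$ of $H$. Hence the $X_i$ generate the module $C^\infty(M,H)$, and
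\[
\Delta_H=\sum_{i=1}^N X_i^*X_i .
\]
The same construction for $TM$ gives vector fields $E_1,\dots,E_d$ that generate $C^\infty(M,TM)$. For $0<\eps\le1$ put
\[
(V_1,\dots,V_{N+d})=(X_1,\dots,X_N,\eps E_1,\dots,\eps E_d),
\qquad \Delta_\eps=\sum_iV_i^*V_i .
\]
The operator $\Delta_\eps=\Delta_H+\eps^2\sum E_i^*E_i$ is elliptic. A \emph{word} of length $l\ge0$ is a product $W=V_{i_1}\cdots V_{i_l}$, the empty word being the identity. For $u\in C^\infty(M)$ set
\[
|u|_l=\max\{\|Wu\| : W\text{ is a word of length at most }l\}.
\]
These norms depend on $\eps$, but \emph{all constants below are independent of $\eps$}.

By the Jacobi identity and the Leibniz rule, the module $\cF$ is generated by the iterated brackets $[X_{i_1},[X_{i_2},\dots,X_{i_j}]\dots]$, $j\ge1$. If $\cF$ is a singular foliation, it is finitely generated, because $M$ is compact. We can then fix $r\ge1$ such that the brackets with $j\le r$ already generate $\cF$.

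\begin{theorem}\label{t:maximal}
Let $\cF$ be a singular foliation and let $k-1$ be a positive multiple of $r!$. Then
\[
|u|_k\le C_k\bigl(|\Delta_\eps u|_{k-2}+|u|_{k-2}\bigr),
\qquad u\in C^\infty(M),\quad 0<\eps\le1 .
\]
\end{theorem}

Let $K_{\eps,\lambda}\subset C^\infty(M)$ be the finite-dimensional space spanned by the eigenfunctions of $\Delta_\eps$ with eigenvalues at most $\lambda$. Theorem~\ref{t:maximal} implies the following Bernstein inequality.

\begin{theorem}\label{t:bernstein}
Let $\cF$ be a singular foliation. For every integer $l\ge0$,
\[
|u|_l\le C_l\lambda^{l/2}\|u\|,\qquad u\in K_{\eps,\lambda},\quad \lambda\ge1,\quad 0<\eps\le1 .
\]
\end{theorem}

We postpone the proofs to Section~\ref{s:estimates} and turn to the main results. The first of them uses neither inequality.

\begin{proof}[Proof of Theorem~\ref{t:sa}]
The elliptic operator $S=1+\sum E_i^*E_i$ maps $H^2(M)$ onto $L^2$, and $\|v\|_{H^1}^2=(Sv,v)$ defines the norm of $H^1(M)$. Since $[X_i,S]$ is a differential operator of order at most two, one integration by parts gives $|([X_i,S]v,w)|\le C\|v\|_{H^1}\|w\|_{H^1}$. So, for $v\in C^\infty(M)$,
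\begin{align*}
\operatorname{Re}(Sv,X_i^*X_iv)
&=(SX_iv,X_iv)+\operatorname{Re}([X_i,S]v,X_iv)\\
&\ge\|X_iv\|_{H^1}^2-C\|v\|_{H^1}\|X_iv\|_{H^1}
\ge-\tfrac14C^2\|v\|_{H^1}^2 .
\end{align*}
Summing over $i$, we find $c>0$ such that
\begin{equation}\label{e:kato}
\operatorname{Re}(Sv,(\Delta_H+c)v)\ge\|v\|_{H^1}^2 .
\end{equation}
By continuity, this holds for all $v\in H^2(M)$.

If $u\in L^2$ is orthogonal to $(\Delta_H+c)C^\infty(M)$, it is also orthogonal to $(\Delta_H+c)H^2(M)$. Taking $v=S^{-1}u$ in \eqref{e:kato}, we get $v=0$, so $u=0$. Thus the symmetric operator $\Delta_H+c\ge c$ has dense range, and is therefore essentially self-adjoint \cite[Theorem X.26]{ReedSimon}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:smoothing}]
As $\eps\to0$, we have $\Delta_\eps u\to\Delta_Hu$ for every $u$ in $C^\infty(M)$, which is a common core by Theorem~\ref{t:sa}. Convergence of self-adjoint operators on a common core implies that $\chi(\Delta_\eps)\to\chi(\Delta_H)$ strongly for every bounded continuous function $\chi$ \cite[Theorems VIII.25(a) and VIII.20(b)]{ReedSimon}.

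For $n\ge1$, let $P_n$ be the spectral projection of $\Delta_H$ for $[n-1,n)$, and let $u\in P_nL^2$. Choose a continuous $\chi:\mathbb R\to[0,1]$ equal to $1$ on $[0,n]$ and to $0$ on $[n+1,\infty)$. Then $u_\eps=\chi(\Delta_\eps)u$ lies in $K_{\eps,n+1}$, satisfies $\|u_\eps\|\le\|u\|$, and tends to $u$ in $L^2$.

Fix $s\ge0$, and let $\Lambda_s$ be the operator that defines $H^s(\cF)$. By Lemma~\ref{l:compare} below and Theorem~\ref{t:bernstein}, there are $l$ and $C$, independent of $n$ and $u$, such that $\|\Lambda_su_\eps\|\le Cn^{l/2}\|u\|$. Hence
\[
|(u,\Lambda_sw)|=\lim_{\eps\to0}|(\Lambda_su_\eps,w)|\le Cn^{l/2}\|u\|\,\|w\|,\qquad w\in C^\infty(M).
\]
Thus $P_n$ maps $L^2$ to $H^s(\cF)$ with norm $O(n^{l/2})$. By duality, it extends to a map $H^{-s}(\cF)\to L^2$ with the same norm. The natural maps $H^s(\cF)\to L^2\to H^{-s}(\cF)$ are bounded as well. So, for all real $s$ and $t$, the norms of $P_n:H^s(\cF)\to L^2$ and of $P_n:L^2\to H^t(\cF)$ grow at most polynomially in $n$.

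The norm of $\varphi(\Delta_H)P_n$ in $L^2$ is at most $\sup_{[n-1,n]}|\varphi|$, which decays faster than any power of $n$. Therefore the series
\[
\sum_{n\ge1}P_n\,\bigl(\varphi(\Delta_H)P_n\bigr)\,P_n
\]
converges in the norm of operators $H^s(\cF)\to H^t(\cF)$. On $L^2$ its sum is $\varphi(\Delta_H)$.
\end{proof}

\begin{remark}
The same limit, with a word in the $X_i$ in place of $\Lambda_s$, gives
\[
\|X_{i_1}\cdots X_{i_l}\mathbf 1_{[0,\lambda]}(\Delta_H)\|_{L^2\to L^2}\le C_l\lambda^{l/2},\qquad\lambda\ge1 .
\]
This quantitative form of Theorem~\ref{t:smoothing} has the same exponent as in the elliptic case, and its proof uses no pseudodifferential operators. Also, the constant rank of $H$ served only to produce the $X_i$. The rest applies to $\sum X_i^*X_i$ for any finite family of smooth real vector fields.
\end{remark}

\section{Preliminaries}\label{s:prelim}

From now on $\cF$ is a singular foliation.

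\subsection{Words and brackets}

Let $\cD_l$ be the space of families of operators, indexed by $\eps\in(0,1]$, that are finite sums of terms $\eps^pfW$. Here $p\ge0$ is an integer, $f\in C^\infty(M)$ does not depend on $\eps$, and $W$ is a word of length at most $l$. Each $P\in\cD_l$ satisfies $\|Pu\|\le C|u|_l$. Since $[V_i,f]$ and $V_i^*+V_i$ belong to $\cD_0$, we have
\[
\cD_a\cD_b\subset\cD_{a+b},\qquad \cD_a^*=\cD_a,\qquad \Delta_\eps+\sum_iV_i^2\in\cD_1 .
\]

The \emph{brackets} of length $1$ are the $V_i$. Those of length $j+1$ are the $[V_i,Z]$, where $Z$ is a bracket of length $j$. A \emph{monomial} of weight $l$ is a product $A=Z_1\cdots Z_a$ of brackets whose lengths add up to $l$. Lengths and factors always refer to the expression as written. Expanding the brackets turns $A$ into an integer linear combination of words of length exactly $l$, so $A\in\cD_l$. Every bracket $Z$ is a power of $\eps$ times a fixed real vector field, so $Z^*+Z\in\cD_0$. It follows that
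\begin{equation}\label{e:adjoint}
A^*-(-1)^a\widetilde A\in\cD_{l-1},\qquad\text{where }\widetilde A=Z_a\cdots Z_1 .
\end{equation}

\begin{lemma}\label{l:parts}
For integers $a,b\ge0$, $P\in\cD_{a+b}$ and $u,v\in C^\infty(M)$,
\begin{equation}\label{e:parts}
|(Pu,v)|\le C_P|u|_a|v|_b .
\end{equation}
In particular, for $l\ge1$,
\begin{equation}\label{e:convex}
|u|_l^2\le C_l|u|_{l-1}|u|_{l+1}.
\end{equation}
\end{lemma}

\begin{proof}
The operator $P$ is a sum of terms $BW$, where $B\in\cD_b$ and $W$ is a word of length at most $a$, and $|(BWu,v)|\le\|Wu\|\,\|B^*v\|$. For \eqref{e:convex}, take $v=u$ and $P=W^*W$, with $W$ of length at most $l$.
\end{proof}

\begin{lemma}\label{l:nilpotent}
Every bracket of length $r+1$ belongs to $\cD_r$.
\end{lemma}

\begin{proof}
A bracket that involves only the $X_i$ lies in $\cF$, and $\cF\subset\cD_r$ by the choice of $r$. Any other bracket equals $\eps^pY$, where $p\ge1$ and $Y=\sum f_iE_i$ is a fixed vector field. So it equals $\sum\eps^{p-1}f_i\,(\eps E_i)\in\cD_1$.
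\end{proof}

\subsection{Longitudinal Sobolev spaces}\label{s:sobolev}

Androulidakis and Skandalis attach to $\cF$ classes $\Psi^m(\cF)$ of operators on $C^\infty(M)$ with the following properties \cite[Theorems 3.15, 4.2, 5.3 and 6.4]{AS}.
\begin{enumerate}
\item Orders add under composition, and products of longitudinally elliptic operators are longitudinally elliptic.
\item If $P\in\Psi^m(\cF)$ is longitudinally elliptic, then $1=QP+R$ with $Q\in\Psi^{-m}(\cF)$ and $R\in\Psi^{-\infty}(\cF)$.
\item Operators of order at most $0$ are bounded in $L^2$.
\item If $Y_1,\dots,Y_\nu$ generate $\cF$, then $L=\sum Y_i^*Y_i$ is longitudinally elliptic of order $2$.
\end{enumerate}
We allow real orders and define the Sobolev spaces exactly as in \cite[Section 3]{K}. For $s\ge0$, fix a formally self-adjoint, longitudinally elliptic $\Lambda_s\in\Psi^s(\cF)$. Then $H^s(\cF)$ consists of all $u\in L^2$ for which the distribution $\Lambda_su$ is in $L^2$, with norm $(\|\Lambda_su\|^2+\|u\|^2)^{1/2}$. The space $H^{-s}(\cF)$ is its dual with respect to the $L^2$ pairing.

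\begin{lemma}\label{l:compare}
For every $s\ge0$ there are $l$ and $C$ such that $\|\Lambda_su\|\le C|u|_l$ for all $u\in C^\infty(M)$.
\end{lemma}

\begin{proof}
Take an integer $a\ge1$ with $2a\ge s$, and write $1=QL^a+R$ as in (2). The operators $\Lambda_sQ$ and $\Lambda_sR$ are bounded, so $\|\Lambda_su\|\le C(\|L^au\|+\|u\|)$. Since $\cF\subset\cD_r$, we have $L^a\in\cD_{2ar}$, and we can take $l=2ar$.
\end{proof}

\section{Proofs of Theorems~\ref{t:maximal} and~\ref{t:bernstein}}\label{s:estimates}

\begin{proof}[Proof of Theorem~\ref{t:maximal}]
Suppose that the estimate fails. Then there is a sequence of pairs $(\eps,u)$, whose index we omit, along which
\[
|u|_k=1,\qquad|\Delta_\eps u|_{k-2}\to0,\qquad|u|_{k-2}\to0 .
\]
By \eqref{e:convex}, also $|u|_{k-1}\to0$. Call $P\in\cD_{2k}$ \emph{null} if $(Pu,u)\to0$ along this sequence, and write $P\equiv P'$ if $P-P'$ is null. The null operators form a linear space. By \eqref{e:parts},
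\begin{equation}\label{e:null}
\text{all elements of }\cD_{2k-1}\text{ and of }\cD_{2k-2}\,\Delta_\eps\text{ are null.}
\end{equation}
Since $\|Au\|^2=(A^*Au,u)$, it follows from \eqref{e:adjoint} and \eqref{e:null} that, for a monomial $A$ of weight $k$,
\begin{equation}\label{e:square}
\widetilde AA\equiv0\quad\Longrightarrow\quad\|Au\|\to0 .
\end{equation}
We prove the following statement by descending induction on $j=r+1,\dots,1$:
\begin{equation}\tag{$*_j$}
\text{every monomial of weight $2k$ with a factor of length $j$ is null.}
\end{equation}
This suffices. Indeed, $(*_1)$ and \eqref{e:square} give $\|Wu\|\to0$ for all words $W$ of length $k$. As $|u|_{k-1}\to0$, this contradicts $|u|_k=1$.

Statement $(*_{r+1})$ follows from Lemma~\ref{l:nilpotent} and \eqref{e:null}. Now let $j\le r$, assume $(*_{j+1})$, and fix a bracket $Z$ of length $j$. Since $[V_i,Z]$ has length $j+1$, exchanging adjacent factors $Z$ and $V_i$ in a monomial of weight $2k$ changes it by a null operator. Suppose that such a monomial has at least $q$ factors equal to $Z$. We may keep $q$ of them, expand all the other factors into words, and move the $q$ copies of $Z$ to the right. So the monomial is congruent to a linear combination of the operators
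\begin{equation}\label{e:normal}
WZ^q,\qquad W\text{ a word of length }2k-qj .
\end{equation}

By the assumption on $k$, the number $m=(k-1)/j$ is a positive integer. We show by descending induction on $q=m,\dots,1$ that the operators \eqref{e:normal} are null. Since $Z$ is arbitrary, the case $q=1$ gives $(*_j)$.

Write $WZ^q=W'A$, where $W'$ consists of the first $k$ letters of $W$, and $A=W''Z^q$ is a monomial of weight $k$. By \eqref{e:parts},
\[
|(WZ^qu,u)|\le C\|Au\|\,|u|_k=C\|Au\|,
\]
so it is enough to prove that $\|Au\|\to0$.

\emph{The case $q=m$.} Here $W''$ is a single letter, so
\[
\|Au\|^2\le\sum_i\|V_iZ^mu\|^2=\bigl((Z^m)^*\Delta_\eps Z^mu,u\bigr).
\]
Discarding terms in $\cD_{2k-1}$ and exchanging $Z$ with the $V_i$, we get
\[
(-1)^m(Z^m)^*\Delta_\eps Z^m\equiv-\sum_iZ^mV_i^2Z^m\equiv-\sum_iZ^{2m}V_i^2\equiv Z^{2m}\Delta_\eps .
\]
The last operator is null by \eqref{e:null}, because $Z^{2m}\in\cD_{2k-2}$. Hence $\|Au\|\to0$.

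\emph{The case $1\le q<m$.} The monomial $\widetilde AA$ has weight $2k$ and at least $2q\ge q+1$ factors equal to $Z$. It is therefore congruent to a linear combination of operators \eqref{e:normal} with $q+1$ in place of $q$. These are null by induction, so $\|Au\|\to0$ by \eqref{e:square}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bernstein}]
Choose $k>l$ as in Theorem~\ref{t:maximal}. We may assume that $K=K_{\eps,\lambda}$ is not zero. Since $K$ is finite-dimensional, the numbers
\[
b_i=\max\{|u|_i : u\in K,\ \|u\|=1\}
\]
are finite, and $1=b_0\le b_1\le\cdots$. Put $\rho_i=b_i/b_{i-1}$. In what follows, the constants may depend on $k$, but not on $\eps$ or $\lambda$.

By \eqref{e:convex}, $b_i^2\le Cb_{i-1}b_{i+1}$, that is, $\rho_i\le C\rho_{i+1}$ for $1\le i<k$. If $u\in K$, then $\Delta_\eps u\in K$ and $\|\Delta_\eps u\|\le\lambda\|u\|$, so $|\Delta_\eps u|_{k-2}\le\lambda b_{k-2}\|u\|$. Theorem~\ref{t:maximal} now gives $b_k\le C\lambda b_{k-2}$, that is, $\rho_{k-1}\rho_k\le C\lambda$. Consequently,
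\[
\rho_i^2\le C\rho_{k-1}\rho_k\le C'\lambda,\qquad1\le i\le k-1,
\]
and $b_l=\rho_1\cdots\rho_l\le C_l\lambda^{l/2}$.
\end{proof}

\end{document}
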